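\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\codim}{codim}
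\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\MSupp}{MSupp}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[$K$-polynomials of multiplicity-free varieties via coloops]{$K$-polynomials of multiplicity-free varieties:\\ a short proof via coloops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Castillo, Cid-Ruiz, Mohammadi and Monta\~no proved that the exponents of the twisted $K$-polynomial of a multiplicity-free variety form a generalized polymatroid, and they found inequalities defining it. We give a short proof of both statements. Each coefficient is the Euler characteristic of a matroid, so it is nonzero exactly when that matroid has no coloop. This condition is an explicit system of submodular inequalities, from which the exchange axiom follows in a few lines.
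\end{abstract}

\maketitle

\section{Introduction}

Fix an arbitrary field $\kk$ and an integral closed subscheme $X$ of $\PP=\PP_\kk^{m_1}\times_\kk\cdots\times_\kk\PP_\kk^{m_p}$, with multihomogeneous coordinate ring $R$. The \emph{twisted $K$-polynomial} $\K(X;\bz)=\sum_{\bn}c_\bn(X)\,\bz^\bn$ is defined by
\[
\Hilb_R(\bt)\;=\;\frac{\K(X;\bz)}{z_1^{m_1+1}\cdots z_p^{m_p+1}},\qquad z_i=1-t_i.
\]
Its coefficients in lowest degree are the multidegrees of $X$. When each of these is $0$ or $1$, the variety $X$ is called \emph{multiplicity-free} \cite{Brion}. Our purpose is to give a short proof of the following theorem.

\begin{headthm}[{Castillo--Cid-Ruiz--Mohammadi--Monta\~no \cite[Theorem A]{CCMM}}]\label{thmA}
If $X\subset\PP$ is multiplicity-free, then $\supp(\K(X;\bz))$ is a generalized polymatroid. It consists of the vectors $\bn\in\NN^p$ such that
\[
\codim_J(X,\PP)\;\le\;\sum_{j\in J}n_j\;\le\;b_J(X,\PP)\qquad\text{for all }\ \emptyset\ne J\subseteq[p]=\{1,\ldots,p\}.
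\]
\end{headthm}

The bounds have the following meaning. Let $\Pi_J$ be the projection of $\PP$ onto the factors indexed by $J$. Then $\codim_J(X,\PP)$ is the codimension of $\Pi_J(X)$ in $\Pi_J(\PP)$, taken to be $0$ for $J=\emptyset$. Write $\cS(X)$ for the section ring $\bigoplus_{\bv\in\NN^p}H^0(X,\OO_X(\bv))$ graded by total degree, and $\cS_J(X)$ for the same ring bigraded by $\big(\sum_{j\in J}v_j,\sum_{j\notin J}v_j\big)$. Then $b_{[p]}(X,\PP)=\codim(X,\PP)+\reg(\cS(X))$, and for $\emptyset\neq J\subsetneq[p]$,
\[
b_J(X,\PP)\;=\;\sum_{j\in J}(m_j+1)+\max\big\{u\in\ZZ\mid P_{\cS_J(X)}(u,v)\ne h_{\cS_J(X)}(u,v)\text{ for }v\gg0\big\},
\]
where $P$ and $h$ stand for the Hilbert polynomial and the Hilbert function.

The proof in \cite{CCMM} starts from Brion's degeneration of $X$. It shells the resulting simplicial complex in every lexicographic order and so covers the support by sets called stalactites. Generic hyperplane sections and induction on $\dim(X)$ show that their union is a cave, and a gluing theorem \cite[Theorem 5.18]{CCMM} shows that caves are generalized polymatroids. The inequalities come last, from the polyhedral theory of generalized polymatroids.

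Several later papers address this circle of questions. Cid-Ruiz, Matherne and Shapiro \cite{CMS} extended the first assertion of Theorem~\ref{thmA} to arbitrary polymatroids, using valuativity together with the gluing theorem. Shapiro \cite{Shapiro} showed combinatorially that the known formulas for the coefficients agree. Eur and Larson \cite{EL} obtained the stronger Lorentzian property from the $K$-theory of matroids, provided that the projection of $X$ to some factor is generically finite onto its image. For Grothendieck polynomials the support is now known to be a generalized polymatroid with no multiplicity-free hypothesis, by work of Nguyen-Dang and Wang \cite{NW} and, in the double case, of Cid-Ruiz \cite{CR}. Those proofs use constructions particular to Schubert calculus.

We reverse the order of the argument in \cite{CCMM} and begin with the inequalities. The point is that the sharp bounds $b_J(X,\PP)$ may be replaced by larger ones that can be written down at once.

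\begin{headthm}\label{thmB}
If $X\subset\PP$ is multiplicity-free, then $c_\bn(X)\neq0$ if and only if
\[
\codim_J(X,\PP)\;\le\;\sum_{j\in J}n_j\;\le\;\codim(X,\PP)-\codim_{[p]\setminus J}(X,\PP)+|J|-1
\]
for all $\emptyset\ne J\subseteq[p]$. In that case $c_\bn(X)$ has sign $(-1)^{|\bn|-\codim(X,\PP)}$.
\end{headthm}

The lower bounds say that a certain family of subsets of $[p]$ is nonempty. That family is then a matroid whose Euler characteristic is $c_\bn(X)$, and the upper bounds say that the matroid has no coloop. After homogenization the two kinds of bounds become the values of one submodular function, and this gives the exchange axiom. The argument needs no shelling, Bertini theorem, induction on $\dim(X)$, gluing theorem, or structure theory of generalized polymatroids. Besides textbook facts, it quotes only the two earlier theorems on which \cite{CCMM} also rests: Brion's theorem and the positivity criterion for multidegrees.

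We are not aware of an earlier statement of the inequalities in Theorem~\ref{thmB}, but the signs are known \cite{CCMM} and the tools are classical. The coloop criterion (see \cite{Bjorner}) was already used in \cite[Theorem 7.19]{CCMM} for polymatroids that are matroids. That argument is the closest precedent for ours, which applies the criterion at every lattice point and combines it with Edmonds' rank formula \cite{Edmonds}. Our exchange argument is an instance of the theory of Dilworth truncation \cite[Chapter 48]{Schrijver}. The identification of $b_J(X,\PP)$ with a degree follows \cite[\S7.1]{CCMM}. All of these steps are proved below.

\medskip
\noindent\textbf{Outline.}
Section~\ref{sec_prelim} states the two quoted theorems. Section~\ref{sec_comb} contains all of the combinatorics, and Section~\ref{sec_var} connects it with $X$. In Section~\ref{sec_main} we deduce Theorems~\ref{thmA} and~\ref{thmB}, and then record a closed formula for $b_J(X,\PP)$ and a description of the M\"obius support of a polymatroid.

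\section{Preliminaries}\label{sec_prelim}

\noindent\textbf{Notation.}
For a finite set $V$, a vector $\bx\in\ZZ^V$ and $A\subseteq V$, put $\bx(A)=\sum_{i\in A}x_i$ and $|\bx|=\bx(V)$. The standard basis vectors are $\be_i$, and $\be_A=\sum_{i\in A}\be_i$. Inequalities and maxima of vectors are taken coordinatewise. A function $f:2^V\to\ZZ$ is \emph{submodular} if $f(A\cup B)+f(A\cap B)\le f(A)+f(B)$ for all $A,B\subseteq V$, and \emph{supermodular} if $-f$ is submodular.

We use the same definition of polymatroids as \cite[\S5]{CCMM}.

\begin{definition}\label{def_poly}
A finite set $\sP\subset\NN^V$ on which $|\bx|$ is constant is a \emph{polymatroid} if it satisfies the \emph{exchange axiom}: whenever $\bx,\by\in\sP$ and $x_i>y_i$, some $j$ has $x_j<y_j$ and $\bx-\be_i+\be_j\in\sP$. A finite set $\sG\subset\NN^p$ is a \emph{generalized polymatroid} if $\{(D-|\bn|,\bn)\mid\bn\in\sG\}$ is a polymatroid, where $D=\max_{\bn\in\sG}|\bn|$.
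\end{definition}

The exchange axiom is invariant under translation, so it may be checked with any integer $D$.

\subsection{Two theorems on multidegrees}
Let $S=\kk[x_{i,j}\mid i\in[p],\,0\le j\le m_i]$ with $\deg(x_{i,j})=\be_i$. Let $\fP\subset S$ be the prime ideal of $X$, so that $R=S/\fP$, and put $\bm=(m_1,\ldots,m_p)$. Denote by $\MSupp_\PP(X)$ the set of $\bu\in\NN^p$ with $|\bu|=\dim(X)$ for which the multidegree $\deg^\bu_\PP(X)=c_{\bm-\bu}(X)$ is nonzero.

\begin{theorem}[{\cite[Theorem A, Proposition 5.1]{CCLMZ}}]\label{thm_pos}
The function $J\mapsto\dim(\Pi_J(X))$ is submodular. A vector $\bu\in\NN^p$ with $|\bu|=\dim(X)$ lies in $\MSupp_\PP(X)$ if and only if $\bu(J)\le\dim(\Pi_J(X))$ for all $J\subseteq[p]$.
\end{theorem}

For $\mathbf 0\le\ba\le\bm$, let $\pp_\ba=(x_{i,j}\mid i\in[p],\ 0\le j<a_i)\subset S$. We use Brion's theorem in the form proved over arbitrary fields by Caminata, Cid-Ruiz and Conca.

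\begin{theorem}[{\cite{Brion}, \cite[Theorem D and \S\S5--6]{CCC}}]\label{thm_Brion}
Suppose that $X$ is multiplicity-free.
\begin{enumerate}
\item[\rm(i)] $R$ is a normal Cohen--Macaulay domain.
\item[\rm(ii)] If $\kk$ is infinite, the multigraded generic initial ideal of $\fP$ is $\bigcap_{\bu\in\MSupp_\PP(X)}\pp_{\bm-\bu}$. In particular, this intersection has the same multigraded Hilbert series as $\fP$.
\end{enumerate}
\end{theorem}

The equality of Hilbert series also holds for finite $\kk$, since extending scalars to a rational function field $\kk(\tau)$ keeps $R$ a domain and preserves its Hilbert series.

\subsection{Running example}\label{sec_example}
We borrow the matrix Schubert variety of \cite[\S2.2]{CCMM}, omitting the unused variables. Regard a point of $(\PP^3_\kk)^3$ as the rows of a $3\times4$ matrix. Let $X$ be defined by the $2\times2$ minors of the first two rows and those of the first two columns. The values of $\codim_J(X,\PP)$ for $J=1,2,3,12,13,23,123$ are $0,0,0,3,1,1,4$.

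\section{Tight sets, coloops, and polymatroids}\label{sec_comb}

This section is purely combinatorial. The function $\gamma$ below will later be $J\mapsto\codim_J(X,\PP)$.

\begin{setup}\label{setup}
Let $\gamma:2^{[p]}\to\NN$ be supermodular with $\gamma(\emptyset)=0$. Define
\begin{align*}
\beta(J)&=\gamma([p])-\gamma([p]\setminus J)+|J|-1,\\
\sU&=\{\bn\in\ZZ^p\mid \gamma(J)\le\bn(J)\text{ for all }J\subseteq[p]\}\subseteq\NN^p,\\
\sG&=\{\bn\in\sU\mid \bn(J)\le\beta(J)\text{ for all }\emptyset\ne J\subseteq[p]\}.
\end{align*}
For $\bn\in\ZZ^p$, put
\[
\Delta_\bn=\{F\subseteq[p]\mid\bn-\be_F\in\sU\}\qquad\text{and}\qquad c_\bn=\sum_{F\in\Delta_\bn}(-1)^{|F|}.
\]
\end{setup}

The family $\Delta_\bn$ is the upper Koszul complex \cite[Chapter 1]{MS} of the monomial ideal with exponent set $\sU$. We need two standard lemmas.

\begin{lemma}\label{lem_tight}
Let $f:2^V\to\ZZ$ be submodular and nonnegative on nonempty sets. Call $A$ \emph{tight} if $f(A)=0$. If $A$ and $B$ are tight, and either $A\cap B\neq\emptyset$ or $f(\emptyset)=0$, then $A\cup B$ and $A\cap B$ are tight.
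\end{lemma}
\begin{proof}
The numbers $f(A\cup B)$ and $f(A\cap B)$ are nonnegative, and their sum is at most $f(A)+f(B)=0$.
\end{proof}

Recall that a \emph{coloop} of a matroid is an element that lies in every basis, or equivalently, an element whose deletion lowers the rank.

\begin{lemma}\label{lem_euler}
For a matroid $M$ of rank $r$, let $\varepsilon(M)=\sum_F(-1)^{r-|F|}$, where $F$ runs over the independent sets. Then $\varepsilon(M)=0$ if $M$ has a coloop, and $\varepsilon(M)>0$ otherwise.
\end{lemma}
\begin{proof}
Adding or removing a fixed coloop is a sign-reversing involution on the independent sets. Suppose now that $M$ has no coloop, and use induction on the size of its ground set $E$. If $r=0$, then $\varepsilon(M)=1$. Otherwise choose $i$ with $\{i\}$ independent. The deletion $M\setminus i$ has rank $r$ and the contraction $M/i$ has rank $r-1$, so $\varepsilon(M)=\varepsilon(M\setminus i)+\varepsilon(M/i)$. The matroid $M/i$ has no coloop, because for $j\ne i$ the rank of $E\setminus\{i,j\}$ in it is $\operatorname{rk}_M(E\setminus\{j\})-1=r-1$. Hence $\varepsilon(M/i)>0$, while $\varepsilon(M\setminus i)\ge0$.
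\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}\label{prop_support}
Assume Setup~\ref{setup}. Then $c_\bn\ne0$ if and only if $\bn\in\sG$, and in that case $c_\bn$ has sign $(-1)^{|\bn|-\gamma([p])}$.
\end{proposition}
\begin{proof}
If $\bn\notin\sU$, then $\Delta_\bn$ is empty and $c_\bn=0$. Let $\bn\in\sU$. The function $\varphi(J)=\bn(J)-\gamma(J)$ is nonnegative and submodular, and
\[
\Delta_\bn=\{F\subseteq[p]\mid |F\cap J|\le\varphi(J)\text{ for all }J\subseteq[p]\}.
\]
This family contains $\emptyset$ and is closed under taking subsets. Following \cite{Edmonds}, we check that it is the family of independent sets of a matroid with rank function
\begin{equation}\label{eq_rank}
\rho(W)=\min_{J\subseteq[p]}\big(\varphi(J)+|W\setminus J|\big).
\end{equation}
Let $F$ be maximal among the members of $\Delta_\bn$ contained in $W$; we must show that $|F|=\rho(W)$. For every $J$ we have $|F|\le|F\cap J|+|W\setminus J|\le\varphi(J)+|W\setminus J|$. Now apply Lemma~\ref{lem_tight} to $f(J)=\varphi(J)-|F\cap J|$, which vanishes at $\emptyset$. The union $T$ of all tight sets is tight. By the maximality of $F$, each element of $W\setminus F$ lies in a tight set, so $F\setminus T=W\setminus T$. Thus $|F|=\varphi(T)+|W\setminus T|$, as required.

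Put $\psi(J)=\varphi(J)+|[p]\setminus J|$, so that $\rho([p])=\min\psi$. Passing from $W=[p]$ to $W=[p]\setminus\{i\}$ in \eqref{eq_rank} lowers the terms with $i\notin J$ by one and leaves the others unchanged. Hence $i$ is a coloop if and only if some minimizer of $\psi$ omits $i$. So there is no coloop if and only if $[p]$ is the only minimizer, that is,
\[
\varphi([p])<\varphi([p]\setminus J)+|J|\qquad\text{for all }\emptyset\ne J\subseteq[p].
\]
This inequality is exactly $\bn(J)\le\beta(J)$. When it holds for all such $J$, the rank of the matroid is $\psi([p])=|\bn|-\gamma([p])$. Lemma~\ref{lem_euler} now gives both assertions.
\end{proof}

\begin{example}
In \S\ref{sec_example}, the values of $\beta$ for $J=1,2,3,12,13,23,123$ are $3,3,1,5,5,5,6$. The set $\sG$ consists of the $14$ exponents listed in \cite[Example 7.5]{CCMM}. For $\bn=(2,2,1)$ we find $\Delta_\bn=\{\emptyset,\{1\},\{2\},\{3\}\}$ and $c_\bn=-2$. For $\bn=(3,3,0)$ the bound $n_1+n_2\le5$ fails, the elements $1$ and $2$ are coloops, and $c_\bn=0$.
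\end{example}

\begin{proposition}\label{prop_exchange}
Assume Setup~\ref{setup}. Then $\sG$ is a generalized polymatroid.
\end{proposition}
\begin{proof}
Let $V=\{0\}\cup[p]$ and $\sH=\{(\gamma([p])-|\bn|,\,\bn)\mid\bn\in\sG\}\subset\ZZ^V$. For $A\subseteq V$ put
\[
g(A)=\gamma([p])-\gamma([p]\setminus A)+\delta(A),\qquad\text{where}\quad
\delta(A)=\begin{cases}|A|-1&\text{if }0\notin A,\\ 0&\text{if }0\in A.\end{cases}
\]
For $\bx=(\gamma([p])-|\bn|,\bn)$ and $J\subseteq[p]$, the inequality $\bx(A)\le g(A)$ reads $\bn(J)\le\beta(J)$ when $A=J$, and $\gamma(J)\le\bn(J)$ when $A=V\setminus J$. Therefore
\begin{equation}\label{eq_H}
\sH=\{\bx\in\ZZ^V\mid |\bx|=\gamma([p])\ \text{ and }\ \bx(A)\le g(A)\text{ for all }\emptyset\ne A\subseteq V\}.
\end{equation}
The submodular inequality for $\delta$ is an equality if both or neither of $A,B$ contain $0$, and it reads $|A\cap B|-1\le|B|-1$ if only $A$ does. As $\gamma$ is supermodular, it follows that $g$ is submodular.

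Let $\bx,\by\in\sH$ with $x_i>y_i$, and apply Lemma~\ref{lem_tight} to $f(A)=g(A)-\bx(A)$. The maximal tight subsets $A_1,\ldots,A_k$ of $V\setminus\{i\}$ are pairwise disjoint (possibly $k=0$). Their union $T$ thus satisfies $\by(T)\le\sum_\ell g(A_\ell)=\bx(T)$. Since $y_i<x_i$ and $|\by|=|\bx|$, some $j\notin T\cup\{i\}$ has $x_j<y_j$. As $j\notin T$, every tight set that contains $j$ also contains $i$. Hence $\bx-\be_i+\be_j$ satisfies \eqref{eq_H}.
\end{proof}

\section{Results on multiplicity-free varieties}\label{sec_var}

\begin{setup}\label{setup_X}
Let $X\subset\PP$ be multiplicity-free, and adopt Setup~\ref{setup} with
\[
\gamma(J)=\codim_J(X,\PP)=\bm(J)-\dim(\Pi_J(X)).
\]
This function is supermodular by Theorem~\ref{thm_pos}.
\end{setup}

We first identify the coefficients. Equivalent formulas appear in \cite{Knutson,EL,Shapiro}.

\begin{lemma}\label{lem_K}
Assume Setup~\ref{setup_X}. Then $c_\bn(X)=c_\bn$ for all $\bn$, and this number is zero unless $\bn\le\bm$.
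\end{lemma}
\begin{proof}
Put $\sB=\bm-\MSupp_\PP(X)$. By Theorem~\ref{thm_pos}, $\sB=\{\ba\in\sU\mid|\ba|=\gamma([p]),\ \ba\le\bm\}$. Let $\ba$ be a minimal element of $\sU$. Every $i\in[p]$ lies in a set that is tight for $f(J)=\ba(J)-\gamma(J)$, so $|\ba|=\gamma([p])$ by Lemma~\ref{lem_tight}. Moreover $a_i\le\gamma([p])-\gamma([p]\setminus\{i\})\le m_i$, since projecting does not raise dimension. Hence $\ba\in\sB$, and therefore $\sU=\bigcup_{\ba\in\sB}(\ba+\NN^p)$.

By Theorem~\ref{thm_Brion}(ii), $\Hilb_R$ counts the monomials of $S$ that lie outside $\pp_\ba$ for at least one $\ba\in\sB$. For $\emptyset\ne C\subseteq\sB$, the monomials outside $\pp_\ba$ for all $\ba\in C$ are those outside $\pp_{\max C}$. Their generating series is $\bz^{\max C}/\prod_iz_i^{m_i+1}$. Likewise, the orthants $\ba+\NN^p$ with $\ba\in C$ intersect in $\max C+\NN^p$. Applying inclusion--exclusion to both unions gives
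\[
\K(X;\bz)\;=\sum_{\emptyset\ne C\subseteq\sB}(-1)^{|C|-1}\bz^{\max C}\;=\;\prod_{i=1}^p(1-z_i)\cdot\sum_{\bn\in\sU}\bz^\bn
\]
in $\ZZ[[\bz]]$. The coefficient of $\bz^\bn$ on the right is $c_\bn$, and all exponents in the middle are at most $\bm$.
\end{proof}

It remains to interpret the numbers $b_J(X,\PP)$. The next two statements are Lemma~7.6 and Proposition~7.8 of \cite{CCMM}. We give a shorter proof of the first and follow the original computation for the second.

\begin{lemma}\label{lem_section}
Assume Setup~\ref{setup_X}. Then $R=\bigoplus_{\bv\in\NN^p}H^0(X,\OO_X(\bv))$.
\end{lemma}
\begin{proof}
The ring $R'$ on the right lies between $R$ and its field of fractions. Let $Y$ be the relative spectrum over $X$ of $\bigoplus_{\bv\in\NN^p}\OO_X(\bv)$. This sheaf of algebras is a quotient of $\OO_X\otimes_\kk R$, so $Y$ is closed in $X\times_\kk\Spec(R)$ and hence projective over $R$. Thus $R'=H^0(Y,\OO_Y)$ is a finite $R$-module \cite[Theorem III.5.2]{Hartshorne}. Since $R$ is normal, $R'=R$.
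\end{proof}

\begin{proposition}\label{prop_b}
Assume Setup~\ref{setup_X}. Then $b_J(X,\PP)=\max\{\bn(J)\mid c_\bn(X)\neq0\}$ for all $\emptyset\ne J\subseteq[p]$.
\end{proposition}
\begin{proof}
Call the maximum $D$. By Lemma~\ref{lem_section}, $\cS(X)$ and $\cS_J(X)$ are the ring $R$ with coarser gradings. By Lemma~\ref{lem_K} and Proposition~\ref{prop_support}, terms of $\K(X;\bz)$ of equal total degree have equal signs. So nothing cancels when variables are identified.

Let $J=[p]$. Since $R$ is Cohen--Macaulay, its Hilbert series in the total grading is $q(t)/(1-t)^{\dim R}$ for a polynomial $q$ of degree $\reg(R)$ (see \cite[Theorem 4.4.3]{BH}). Hence $\K(X;z,\ldots,z)=z^{\codim(X,\PP)}q(1-z)$, and comparing degrees gives $D=b_{[p]}(X,\PP)$.

Let $J\ne[p]$, and put $N=\sum_{j\in J}(m_j+1)$. All exponents of $\K(X;\bz)$ are at most $\bm$, so we can write
\[
\Hilb_{\cS_J(X)}(s,t)=\sum_{k,l\ge1}\frac{d_{k,l}}{(1-s)^k(1-t)^l}.
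\]
The least $k$ that occurs with a nonzero coefficient is $\kappa=N-D$. The coefficient of $s^u$ in $(1-s)^{-k}$ agrees with the polynomial $\binom{u+k-1}{k-1}$ at every integer $u>-k$. At $u=-k$ the coefficient is $0$ and the polynomial is $(-1)^{k-1}$. So for $v\ge0$ the difference $P_{\cS_J(X)}(u,v)-h_{\cS_J(X)}(u,v)$ vanishes when $u>-\kappa$, and at $u=-\kappa$ it equals
\[
(-1)^{\kappa-1}\sum_{l\ge1}d_{\kappa,l}\binom{v+l-1}{l-1}.
\]
This is a nonzero polynomial in $v$. Therefore $b_J(X,\PP)=N-\kappa=D$.
\end{proof}

\section{Proofs of main results}\label{sec_main}

\subsection{The support of the twisted $K$-polynomial}

\begin{proof}[Proof of Theorems~\ref{thmA} and~\ref{thmB}]
Assume Setup~\ref{setup_X}. Lemma~\ref{lem_K} and Proposition~\ref{prop_support} give Theorem~\ref{thmB}; in particular, $\supp(\K(X;\bz))=\sG$. This set is a generalized polymatroid by Proposition~\ref{prop_exchange}. Proposition~\ref{prop_b} gives $b_J(X,\PP)=\max_{\bn\in\sG}\bn(J)\le\beta(J)$, and so
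\[
\sG\;\subseteq\;\{\bn\in\NN^p\mid\gamma(J)\le\bn(J)\le b_J(X,\PP)\text{ for all }\emptyset\ne J\subseteq[p]\}\;\subseteq\;\sG.\qedhere
\]
\end{proof}

\subsection{Two further consequences}
The same method expresses the bounds $b_J(X,\PP)$, and with them the regularity of $R$, through the dimensions of the projections of $X$.

\begin{corollary}\label{cor_partition}
Assume Setup~\ref{setup_X}. For every $\emptyset\neq J\subseteq[p]$,
\[
b_J(X,\PP)\;=\;\min\;\sum_{\ell=1}^k\Big(\codim(X,\PP)-\codim_{[p]\setminus J_\ell}(X,\PP)+|J_\ell|-1\Big),
\]
where the minimum is over all partitions $J=J_1\sqcup\cdots\sqcup J_k$ into nonempty sets.
\end{corollary}
\begin{proof}
Use the notation of \eqref{eq_H}, and choose $\bx\in\sH$ with $\bx(J)$ maximal. Then $b_J(X,\PP)=\bx(J)\le\sum_\ell\beta(J_\ell)$ for every partition. Fix $j\in J$. For each $i\in V\setminus J$ we have $\bx-\be_i+\be_j\notin\sH$, so some set that is tight for $g-\bx$ contains $j$ and omits $i$. By Lemma~\ref{lem_tight}, the intersection of these sets is a tight subset of $J$ containing $j$. The maximal tight subsets of $J$ therefore cover $J$, and they are disjoint by the same lemma. This partition gives equality.
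\end{proof}

For instance, in \S\ref{sec_example} the partition into singletons gives $b_{\{1,3\}}(X,\PP)=3+1=4$, whereas $\beta(\{1,3\})=5$.

\begin{remark}
Section~\ref{sec_comb} does not require $\gamma$ to come from a variety, so it also reproves \cite[Conjecture 7.18]{CCMM}, first established in \cite{CMS}. Let $r$ be the rank function of any polymatroid on $[p]$. Let $\mu$ be the M\"obius function of the poset $\sP_\le=\{\bu\in\NN^p\mid\bu(J)\le r(J)\text{ for all }J\}$ with a top element $\hat1$ adjoined. Take $m_i=r(\{i\})$ and $\gamma(J)=\bm(J)-r(J)$. Intervals of $\sP_\le$ are products of chains, so for $\bu\in\sP_\le$ we have (cf.\ \cite{Shapiro})
\[
-\mu(\bu,\hat1)=\sum_{F\,:\,\bu+\be_F\in\sP_\le}(-1)^{|F|}=c_{\bm-\bu}.
\]
Since $\beta(\{i\})\le m_i$, the set $\bm-\sG$ is contained in $\sP_\le$. By Proposition~\ref{prop_support} it is the set of $\bu$ with $\mu(\bu,\hat1)\ne0$, and it is defined by
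\[
r([p])-r([p]\setminus J)-|J|+1\;\le\;\bu(J)\;\le\;r(J)\qquad\text{for all }\emptyset\ne J\subseteq[p].
\]
It is a generalized polymatroid by Proposition~\ref{prop_exchange}, because this class is closed under reflection and translation \cite[Theorem 14.2.1]{Frank}.
\end{remark}

\end{document}
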